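\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,enumitem,mathtools,amssymb}
\usepackage[left=75pt,right=75pt]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\boldsymbol{\Phi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hA}[1]{$(\mathsf{A}_{#1})$}
\newcommand{\hB}[1]{$(\mathsf{B}_{#1})$}

\begin{document}
\title[Traveling waves for strongly coupled competitive systems]{Existence and sharp segregation limit of traveling waves for strongly coupled competitive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girardin and Hilhorst identified the strong competition limit of monotone traveling waves for two-species systems with cross-diffusion and cross-advection, assuming that the waves exist, have bounded speeds and form a compact family. We prove these three properties when the coefficients are Lipschitz-continuous and the competition term is nondegenerate, and show that neither condition can be omitted. For a large competition rate $k$, a monotone wave exists if and only if the two monostable minimal speeds are ordered. The cross terms may have any size and sign. For smooth data the wave is unique, and we compute the correction of order $k^{-2/3}$ to its speed. For otherwise identical species, the more aggressive one invades, at a speed of order $1/k$.
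\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf{u}=(u,v)$ be a pair of population densities on the real line, governed by
\begin{equation}\label{eq:RD}
\partial_t\mathbf{u}=\partial_x\left(\mathbf{D}(\mathbf{u})\partial_x\mathbf{u}\right)+\mathbf{H}(\mathbf{u})\partial_x\mathbf{u}
+\begin{pmatrix}ug_1(\mathbf{u})\\ vg_2(\mathbf{u})\end{pmatrix}-k\omega(\mathbf{u})\begin{pmatrix}1\\ \alpha\end{pmatrix}.
\end{equation}
The matrices $\mathbf{D}=(d_{i,j})$ and $\mathbf{H}=(h_{i,j})$ describe diffusion and advection, $\mathbf{g}=(g_1,g_2)$ describes growth and $\omega$ describes competition. The constant $\alpha>0$ is fixed and $k>0$ is large. Our model example is
\begin{equation}\label{eq:model}
\begin{cases}
\partial_t u=\partial_{xx}\left(u(d_1+a_{1,1}u+a_{1,2}v)\right)-\gamma_1\partial_x(u\partial_xv)+u(1-u)-kuv,\\
\partial_t v=\partial_{xx}\left(v(d_2+a_{2,1}u+a_{2,2}v)\right)-\gamma_2\partial_x(v\partial_xu)+rv(1-v)-\alpha kuv,
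\end{cases}
\end{equation}
with $d_i,r>0$, $a_{i,j}\geq0$ and $\gamma_i\in\R$. It contains the Lotka--Volterra system, the cross-taxis system of Potts and Petrovskii \cite{PP} and the cross-diffusion system of Shigesada, Kawasaki and Teramoto \cite{SKT}.

A \emph{monotone wave} is a classical solution of \eqref{eq:RD} of the form $\bP(\xi)=(\phi,\psi)(\xi)$, $\xi=x-ct$, such that
\[
\phi'\leq0\leq\psi',\qquad \bP(-\infty)=(1,0),\qquad \bP(+\infty)=(0,1).
\]
Girardin and Hilhorst \cite[Theorem 1.1]{GH} showed that, as $k\to+\infty$, monotone waves converge to the wave of a scalar free boundary problem. Their theorem is conditional: it assumes the existence of the waves, a bound on their speeds and the compactness of their profiles. They left the first two points open even for \eqref{eq:model}. In this paper we prove all three, and then establish uniqueness and the exact rate of convergence.

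\subsection{Minimal speeds and the limiting wave}
Let $c_\star^+$ and $c_\star^-$ be the minimal speeds $c$ of the nonincreasing solutions connecting $1$ to $0$ of, respectively,
\begin{align*}
-(d_{1,1}(\phi,0)\phi')'-(c+h_{1,1}(\phi,0))\phi'&=\phi g_1(\phi,0),\\
-(d_{2,2}(0,\psi)\psi')'-(c-h_{2,2}(0,\psi))\psi'&=\psi g_2(0,\psi).
\end{align*}
They are finite under the standing assumptions below \cite{MM}.\footnote{The sign in front of $h_{2,2}$ accounts for the fact that $v$ spreads to the left. This is the convention under which the estimates on $c_\star^-$ in \cite[Section 3.2.6]{GH} are written.} Set
\[
(d,h,g)(z)=\begin{cases}
\left(d_{1,1}(z/\alpha,0),\ h_{1,1}(z/\alpha,0),\ zg_1(z/\alpha,0)\right)&\text{if }z\geq 0,\\
\left(d_{2,2}(0,-z),\ h_{2,2}(0,-z),\ zg_2(0,-z)\right)&\text{if }z<0.
\end{cases}
\]
If $-c_\star^-<c_\star^+$, the problem
\begin{equation}\label{eq:limit}
-(d(z)z')'-(c+h(z))z'=g(z),\qquad z(-\infty)=\alpha,\quad z(0)=0,\quad z(+\infty)=-1,
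\end{equation}
has a unique continuous nonincreasing weak solution $(z_\infty,c_\infty)$ \cite[Theorem A.1]{GH}. The limiting profile is $\bP_\infty=(z_\infty^+/\alpha,z_\infty^-)$, where $z^\pm=\max(\pm z,0)$.

\subsection{Standing assumptions}
We keep the numbering of \cite{GH}. The following five assumptions hold throughout, all functions being defined on $[0,1]^2$.
\begin{enumerate}[label=$(\mathsf{A}_{\arabic*})$]
\item $\mathbf{D}$ is of class $\mathscr{C}^1$, and $\mathbf{H}$, $\mathbf{g}$, $\omega$ are continuous.
\item $d_{1,1}>0$ and $d_{2,2}>0$.
\item $d_{1,2}=h_{1,2}=0$ on $\{u=0\}$, and $d_{2,1}=h_{2,1}=0$ on $\{v=0\}$.
\item $g_1(s,0)$ and $g_2(0,s)$ are positive for $0<s<1$ and vanish at $s=1$.
\item $\omega>0$ where $uv>0$, and $\omega=0$ where $uv=0$.
\end{enumerate}
The theorem of \cite{GH} also requires
\begin{enumerate}[label=$(\mathsf{A}_{\arabic*})$,start=6]
\item $-c_\star^-<c_\star^+$,
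\end{enumerate}
as well as the existence of monotone waves for large $k$ \hA7, the boundedness of their speeds \hA8 and the local compactness of their profiles in a H\"older space \hA9. We use instead the following conditions on the data, the second of which implies the first.
\begin{enumerate}[label=$(\mathsf{B}_{\arabic*})$]
\item $\mathbf{H}$ and $\mathbf{g}$ are Lipschitz-continuous, and $\omega\geq\kappa uv$ for some $\kappa>0$.
\item $\mathbf{D}$, $\mathbf{H}$, $\mathbf{g}$ are of class $\mathscr{C}^2$, and $\omega=uv\varpi$ with $\varpi$ positive and Lipschitz-continuous.
\end{enumerate}
The matrix $\mathbf{D}$ is not assumed to be invertible inside the square.

\subsection{Statement of the main results}
Under \hA6 and \hB2, the correction to the speed involves the constants $d_i=d_{i,i}(0,0)$ and
\begin{gather*}
p=-d_1z_\infty'(0^-)>0,\qquad
\mathcal{M}=\int_\R d(z_\infty)(z_\infty')^2\exp\left(\int_0^\xi\frac{c_\infty+h(z_\infty)}{d(z_\infty)}\right)\dd\xi,\\
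\sigma=\frac{g_1(0,0)}{d_1}-\frac{g_2(0,0)}{d_2},\qquad
\chi=\frac{\partial_u(\alpha h_{1,2}-h_{2,2})-\partial_v(\alpha h_{1,1}-h_{2,1})}{\alpha d_1d_2}(0,0).
\end{gather*}
It also involves the universal constant $\mathcal{I}=\int_\R(Y-y^+)\dd y>0$, where $Y$ is the unique solution (see Section \ref{sec:expansion}) of
\begin{equation}\label{eq:Y}
Y''=Y(Y-y),\qquad Y\geq y^+,\qquad \lim_{y\to\pm\infty}(Y-y^+)=0.
\end{equation}

\begin{thm}\label{thm:main}
Assume \hA1--\hA5 and \hB1. There exists $k^\star>0$ with the following properties.
\begin{enumerate}
\item For each $k>k^\star$, a monotone wave exists if and only if \hA6 holds. The speed of every monotone wave satisfies $-c_\star^-<c<c_\star^+$.
\item Assume \hA6. Any family $(\bP_k,c_k)_{k>k^\star}$ of monotone waves satisfies, after suitable shifts,
\begin{equation}\label{eq:conv}
|c_k-c_\infty|+\|\bP_k-\bP_\infty\|_{L^\infty(\R)}+\|\bP_k'-\bP_\infty'\|_{L^1(\R)}\xrightarrow[k\to+\infty]{}0.
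\end{equation}
Moreover, $c_k-c_\infty=O(k^{-2/3})$.
\item Assume \hA6 and \hB2. For each $k>k^\star$ the monotone wave is unique up to shifts, and
\begin{equation}\label{eq:expansion}
\lim_{k\to+\infty}k^{2/3}(c_k-c_\infty)=\frac{\mathcal{I}\,p^{4/3}}{\mathcal{M}}\left(\frac{d_1d_2}{\varpi(0,0)}\right)^{2/3}(\sigma+p\chi).
\end{equation}
If in addition $\partial_ug_1(1,0)<0$ and $\partial_vg_2(0,1)<0$, then both norms in \eqref{eq:conv} are of exact order $k^{-1/3}$, and no choice of shifts improves this order.
\end{enumerate}
\end{thm}

Even without \hB1, the compactness assumption \hA9 can be deleted from the theorem of \cite{GH}.

\begin{thm}\label{thm:compact}
Assume \hA1--\hA6. Let $(\bP_k,c_k)$ be monotone waves with $k\to+\infty$ and bounded speeds. Then $\|\bP_k'\|_{L^\infty(\R)}=O(1)$, and \eqref{eq:conv} holds after suitable shifts.
\end{thm}

For the model example we obtain two unconditional statements.

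\begin{cor}\label{cor:model}
For any values of its parameters and all large $k$, the system \eqref{eq:model} has a unique monotone wave up to shifts. The profile converges at the exact rate $k^{-1/3}$, and
\[
c_k=c_\infty+\Lambda\,(d_2-rd_1)\,k^{-2/3}+o(k^{-2/3}),
\]
where $c_\infty$ and $\Lambda>0$ do not depend on $\gamma_1,\gamma_2,a_{1,2},a_{2,1}$.
\end{cor}

\begin{cor}[``Fortune favours the brave'']\label{cor:brave}
In \eqref{eq:model}, let $d_1=d_2=r=\alpha=1$ and $a_{1,1}=a_{2,2}=0$. Then
\[
\lim_{k\to+\infty}kc_k=\frac{5}{36-8\sqrt3}\,\bigl(\gamma_1-\gamma_2-2a_{1,2}+2a_{2,1}\bigr).
\]
\end{cor}

\subsection{Organization of the paper}
Section 2 contains the proofs. Section 3 reviews earlier work and shows by counterexamples why \hB1 is needed. The facts we use about scalar equations are proved in Appendix \ref{app}.

\section{Proof of the main results}

Sections \ref{sec:speeds}--\ref{sec:conv} deal with \textit{a priori} properties of monotone waves, Sections \ref{sec:layer}--\ref{sec:existence} with their construction, and the remaining ones with uniqueness and asymptotics. The parameter $k$ is always large, and $\e=k^{-1/3}$. The letters $C$ and $\nu$ denote positive constants, respectively large and small, that depend neither on $k$ nor on the wave. Except in Section \ref{sec:speeds}, they may depend on a bound for $|c|$.

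\subsection{Change of unknowns}
Set
\[
U=\alpha\int_0^\phi d_{1,1}(s,0)\dd s,\qquad V=\int_0^\psi d_{2,2}(0,s)\dd s,\qquad W=(U,V)\in[0,\ell_1]\times[0,\ell_2].
\]
Regard the following as functions of $W$:
\begin{gather*}
\tau_1=\frac1{d_{1,1}(\phi,0)},\quad\tau_2=\frac1{d_{2,2}(0,\psi)},\quad f_1=\alpha\phi g_1,\quad f_2=\psi g_2,\quad\Omega=\alpha\omega,\\
\mathbf{A}=\operatorname{diag}(\alpha,1)\,\mathbf{D}\operatorname{diag}(\tau_1/\alpha,\tau_2),\qquad
\mathbf{B}=\operatorname{diag}(\alpha,1)\,\mathbf{H}\operatorname{diag}(\tau_1/\alpha,\tau_2).
\end{gather*}
In terms of the fluxes $J_1,J_2$ defined by $\mathbf{A}W'=(-J_1,J_2)$, the wave equations read
\begin{align}
J_1'&=(c\tau_1+B_{1,1})U'+B_{1,2}V'+f_1-k\Omega,\label{eq:J1}\\
J_2'&=-B_{2,1}U'-(c\tau_2+B_{2,2})V'-f_2+k\Omega.\label{eq:J2}
\end{align}
By construction and by \hA3,
\begin{equation}\label{eq:A}
|A_{1,1}-1|+|A_{2,1}|+|f_2|\leq CV,\qquad|A_{2,2}-1|+|A_{1,2}|+|f_1|\leq CU.
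\end{equation}
Under \hB1 we also have, after changing $\kappa$,
\begin{equation}\label{eq:B}
|B_{1,2}|\leq CU,\qquad|B_{2,1}|\leq CV,\qquad\Omega\geq\kappa UV.
\end{equation}
On the axes, $\mathbf{A}$ is triangular with a positive diagonal. We can therefore fix $\eta_0>0$ such that $\det\mathbf{A}\geq\nu$ where $\min(U,V)\leq\eta_0$, $A_{1,1}-A_{2,1}\geq\frac12$ where $V\leq\eta_0$, and $A_{2,2}-A_{1,2}\geq\frac12$ where $U\leq\eta_0$.

The \emph{reflection} $(U,V,\xi,c)\mapsto(V,U,-\xi,-c)$ produces a system of the same form. It exchanges $J_1$ with $J_2$ and $c_\star^+$ with $c_\star^-$.

Our main unknowns are
\[
w=U-V,\qquad m=\min(U,V),\qquad P=J_1+J_2.
\]
Thus $W=(w^++m,w^-+m)$, and $k$ does not appear in $P'$. For a monotone wave,
\begin{equation}\label{eq:BV}
|w'|=|U'|+|V'|,\quad\|w'\|_{L^1}=\ell_1+\ell_2,\quad|J_i|\leq C|w'|,\quad\|m'\|_{L^1}=2\|m\|_{L^\infty}.
\end{equation}
Define $(\tau,b,f)(w)$ as $(\tau_1,B_{1,1},f_1)(w,0)$ for $w\geq0$ and as $(\tau_2,B_{2,2},-f_2)(0,-w)$ for $w<0$. Define the remainders $R_1,R_2$ by
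\begin{equation}\label{eq:slow}
w'=-P+R_1,\qquad P'=(c\tau(w)+b(w))w'+f(w)+R_2.
\end{equation}
Substituting $W=(w^++m,w^-+m)$ in the definition of $P$ and in \eqref{eq:J1}--\eqref{eq:J2}, we find almost everywhere
\begin{equation}\label{eq:R}
|R_1|\leq C\left(m|w'|+|W||m'|\right),\qquad|R_2-s(W)m'|\leq\varsigma(m)(1+|w'|).
\end{equation}
Here $s=c(\tau_1-\tau_2)+B_{1,1}+B_{1,2}-B_{2,1}-B_{2,2}$ and $\varsigma$ is a modulus of continuity. Under \hB1, $s$ is Lipschitz-continuous and $\varsigma(m)=Cm$.

When $R_1=R_2=0$, the system \eqref{eq:slow} is the equation in \eqref{eq:limit} written for $w=\int_0^zd$. Its orbits with an endpoint at $(\ell_1,0)$ and at $(-\ell_2,0)$ are the graphs of the functions $\Pi_+(\cdot\,;c)$ on $[0,\ell_1]$ and $\Pi_-(\cdot\,;c)$ on $[-\ell_2,0]$ that solve
\begin{equation}\label{eq:Pi}
\partial_w\Pi_\pm=c\tau+b-\frac{f}{\Pi_\pm},\qquad\Pi_+(\ell_1;c)=\Pi_-(-\ell_2;c)=0.
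\end{equation}
We drop the subscript when the sign of $w$ determines it. Appendix \ref{app} shows that
\begin{equation}\label{eq:threshold}
\Pi_+(0;c)>0\iff c<c_\star^+,\qquad\Pi_-(0;c)>0\iff c>-c_\star^-.
\end{equation}
It also shows that, under \hA6, $c_\infty$ is the only zero of $G(c)=\Pi_-(0;c)-\Pi_+(0;c)$, that $G$ is $\mathscr{C}^1$ near $c_\infty$, and that
\begin{equation}\label{eq:G}
\Pi_\pm(0;c_\infty)=p,\qquad G'(c_\infty)=\mathcal{M}/p>0.
\end{equation}
The limiting wave is given by $w_\infty'=-\Pi(w_\infty;c_\infty)$ and $w_\infty(0)=0$.

\subsection{Boundedness of the speeds}\label{sec:speeds}
\emph{Under \hB1, every monotone wave satisfies $|c|\leq C$.}
\begin{proof}
By reflection we may assume $c>0$. Adding \eqref{eq:J1} and \eqref{eq:J2} gives
\begin{equation}\label{eq:Pc}
P'\leq-(\nu c-C)|w'|+f_1-f_2.
\end{equation}
Suppose that $c$ is large. Since $|P|\leq C|w'|$, we have $P'<0$ wherever $P\geq1$. As $P$ is integrable near $-\infty$, it follows that $P\leq1$ on $\R$.

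Choose $\xi_0$ with $V(\xi_0)=\ell_2/2$. On $[\xi_0,+\infty)$ we have $k\Omega-f_1\geq U$ and $c\tau_1U'\leq0$, so $J_1'\leq C|w'|-U$. By \eqref{eq:BV}, $|J_1|\leq C$ at some point of $[\xi_0,\xi_0+1]$, and $w'$, $J_1$, $P$ tend to $0$ along some sequence going to $+\infty$. Hence $\int_{\xi_0}^{+\infty}U\leq C$. Moreover $f_1-f_2\leq CU$, because $f_2$ is Lipschitz-continuous and $f_2(0,V)\geq0$. Integrating \eqref{eq:Pc} over $[\xi_0,+\infty)$ now gives
\[
1\geq P(\xi_0)\geq(\nu c-C)\ell_2/2-C.\qedhere
\]
\end{proof}

\subsection{Segregation and the Lipschitz estimate}\label{sec:lip}
\emph{Uniformly over monotone waves with bounded speeds,}
\begin{equation}\label{eq:lip}
\lim_{k\to+\infty}\|m\|_{L^\infty}=0,\qquad|W'|+|J_1|+|J_2|+|P'|\leq C.
\end{equation}
\begin{proof}
Let $I$ be an interval of length $1$. Testing \eqref{eq:J1} against a cut-off function equal to $1$ on $I$ and using \eqref{eq:BV}, we get $k\int_I\Omega\leq C$. Hence $\int_I(|J_i|+|J_i'|)\leq C$, and so $|J_i|\leq C$ on $\R$. In particular, $|W'|\leq C$ wherever $m\leq\eta_0$.

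Suppose that $m$ reaches a value $\eta\in(0,\eta_0]$. Since $m(-\infty)=0$, it stays in $[\eta/2,\eta]$ on an interval of length $\eta/C$. Therefore
\[
k\eta\min\{\Omega(U,V):U,V\geq\eta/2\}\leq C.
\]
By \hA5 this fails for large $k$. Thus $\|m\|_{L^\infty}\to0$, and the bound on $W'$ holds everywhere. The bound on $P'$ follows.
\end{proof}
Since $P$ is integrable and Lipschitz-continuous, we also have $P(\pm\infty)=0$.

\subsection{Comparison with the minimal speeds}\label{sec:necessity}
\emph{Under \hB1, every monotone wave satisfies $-c_\star^-<c<c_\star^+$. In particular, \hA6 is necessary for existence.}
\begin{proof}
The two preceding sections apply. By reflection, it suffices to rule out $c\geq c_\star^+$. In that case $\Pi_+(0;c)=0$, and Lemma \ref{lem:scalar} gives $\nu f(U)\leq\Pi_+(U;c)\leq CU$. Put $\lambda=f(U)/\Pi_+(U;c)\in[0,C]$, with $\lambda=0$ where $f(U)=0$, and
\[
E=\exp\int_0^\xi\lambda,\qquad\Theta=J_1-\Pi_+(U;c),\qquad\mathcal{N}=UV+V|U'|+UV'.
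\]
By \eqref{eq:A}, \eqref{eq:B} and \hB1,
\[
J_1=-U'+O(\mathcal{N}),\qquad J_1'=(c\tau(U)+b(U))U'+f(U)-k\Omega+O(\mathcal{N}).
\]
Together with \eqref{eq:Pi}, this gives $(E\Theta)'=E(O(\mathcal{N})-k\Omega)$ almost everywhere.

The function $X=J_1+\sqrt k\,U$ is comparable to $|U'|+\sqrt k\,U$. By \eqref{eq:J1}, $X'\leq-\nu\sqrt k\,X$ where $V\geq\ell_2/2$. Hence $E\Theta$ and $E\mathcal{N}$ decay exponentially at $+\infty$. Symmetrically, $V$ and $V'$ decay exponentially at $-\infty$, where $E\leq1$ and $\Theta\to0$. We may therefore integrate over $\R$:
\begin{equation}\label{eq:dom}
k\int_\R E\Omega\leq C\int_\R E\mathcal{N}<+\infty.
\end{equation}

To estimate the right-hand side, let $Z=J_2-\sqrt k\,V$. We have $J_2'\leq k\Omega+C(V+V')$ and $V'\geq\nu J_2-V$, so that $Z'\leq k\Omega-\nu\sqrt k\,Z$ for a smaller $\nu$. As $Z$ is bounded,
\[
Z(\xi)\leq k\int_{-\infty}^\xi e^{-\nu\sqrt k(\xi-t)}\,\Omega(W(t))\dd t.
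\]
Since $E(\xi)\leq E(t)e^{C|\xi-t|}$, we get $\int EZ^+\leq C\sqrt k\int E\Omega$. Now $V'\leq C(Z^++\sqrt k\,V)$ and $UV\leq\Omega/\kappa$, whence $\int EUV'\leq C\sqrt k\int E\Omega$. The reflected argument gives the same bound for $\int EV|U'|$.

Thus \eqref{eq:dom} yields $k\int E\Omega\leq C\sqrt k\int E\Omega$, and $\Omega$ vanishes identically along the wave. Then $Z\leq0$ and $V'\leq C\sqrt k\,V$, so $V$ never vanishes. Neither does $U$, by reflection. This contradicts \hA5.
\end{proof}

\subsection{Convergence}\label{sec:conv}
We prove Theorem \ref{thm:compact}. In view of Section \ref{sec:speeds}, this also gives \eqref{eq:conv} in Theorem \ref{thm:main}.
\begin{proof}
The Lipschitz bound is \eqref{eq:lip}. Extract a subsequence with $c_k\to c$. By \hA6, $c<c_\star^+$ or $c>-c_\star^-$, and by reflection we may assume the former. Shift the waves so that $w_k(0)=\ell_1/2$. After another extraction, $(w_k,P_k)\to(w,P)$ locally uniformly.

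By \eqref{eq:BV}, \eqref{eq:R} and \eqref{eq:lip}, $R_1$ and $R_2$ tend to $0$ in $L^1_{\mathrm{loc}}$. Hence
\[
w'=-P\leq0,\qquad\Bigl(P-\int_0^w(c\tau+b)\Bigr)'=f(w).
\]
The limits $w(\pm\infty)$ are zeros of $f$, and $P(\pm\infty)=0$. Moreover $P>0$ wherever $f(w)\neq0$, since otherwise $P$ would change sign. Therefore $w(-\infty)=\ell_1$, $w(+\infty)\leq0$, and $P=\Pi_+(w;c)$ where $w>0$. By \eqref{eq:threshold}, $w$ crosses $0$ with a negative slope. Consequently $w(+\infty)=-\ell_2$, and $P=\Pi_-(w;c)$ where $w<0$. The continuity of $P$ gives $G(c)=0$. So $c=c_\infty$ and $w$ is a shift of $w_\infty$.

The zeros of $w_k$ converge to the zero of $w$. Hence, with the normalization $w_k(0)=0$, the whole family $(w_k,P_k)$ converges locally uniformly to $(w_\infty,-w_\infty')$. Then $w_k'=-P_k+R_1\to w_\infty'$ in $L^1_{\mathrm{loc}}$. All these derivatives have the same $L^1(\R)$ norm, so the convergence holds in $L^1(\R)$. Since $\|m_k'\|_{L^1}\to0$, the derivative of $W_k$ converges in $L^1(\R)$ to that of $(w_\infty^+,w_\infty^-)$. This implies uniform convergence, and \eqref{eq:conv} follows.
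\end{proof}

\subsection{The corner layer}\label{sec:layer}
From now on, \hA6 and \hB1 are assumed. Let $j$ be the flux of the minority species: $j=J_2$ where $w>0$ and $j=J_1$ where $w<0$. We write the equations on the side $w>0$; the other side follows by reflection.

If $m\leq\eta_0$, we can invert the relation $\mathbf{A}W'=(j-P,j)$:
\[
m'=\frac{A_{2,1}P+(A_{1,1}-A_{2,1})j}{\det\mathbf{A}},\quad
w'=-\frac{(A_{2,2}+A_{2,1})P+(A_{1,1}+A_{1,2}-A_{2,1}-A_{2,2})j}{\det\mathbf{A}}.
\]
By \eqref{eq:A} and \hB1, the wave equations are then equivalent to \eqref{eq:slow} together with
\begin{gather}
R_1=r_1m+r_2j,\qquad R_2=r_3m+r_4j,\label{eq:r}\\
m'=r_5m+r_6j,\qquad j'=k\Omega+r_7m+r_8j.\label{eq:fast}
\end{gather}
The $r_i$ are functions of $(w,m,P,c)$, independent of $k$ and of $\Omega$, and continuous for $m>0$. For bounded $P$ and $c$,
\begin{equation}\label{eq:rb}
|r_i|\leq C,\qquad r_6\geq\nu,\qquad|r_2|\leq C(|w|+m).
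\end{equation}
The $r_i$ with odd $i$ are quotients by $m$ of Lipschitz-continuous functions that vanish at $m=0$. Under \hB2 these numerators are $\mathscr{C}^2$, so that all the $r_i$ are Lipschitz-continuous.

\begin{lem}\label{lem:layer}
On $(-\infty,0]$, let $r_5,\dots,r_8$ be measurable functions satisfying \eqref{eq:rb}, and let $w\geq0$ satisfy $w\geq p\e/4$ for $\xi\leq-\e$. There exist $\rho_0,\mu,K>0$ and a threshold for $k$, depending only on $\kappa$, $p$ and the constants in \eqref{eq:rb}, beyond which the following holds.
\begin{enumerate}
\item The function $\underline\rho=\rho_0\e^{-1}\exp(-(1+\xi/\e)^+)$ satisfies
\[
\underline\rho'\leq\kappa kw+r_7+(r_8-r_5)\underline\rho-r_6\underline\rho^2.
\]
\item If $(m,j)$ is bounded, $m\geq0$, $m'=r_5m+r_6j$ and $j'\geq(\kappa kw+r_7)m+r_8j$, then
\[
j\geq\underline\rho\,m,\qquad j+m/\e\leq Kj(0)e^{-\mu|\xi|/\e}.
\]
\end{enumerate}
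\end{lem}
\begin{proof}
For $\xi<-\e$ we have $\underline\rho'=0$, and the right-hand side in (1) is at least $(\kappa p/4-C\rho_0^2)\e^{-2}-C\e^{-1}$. For $\xi>-\e$ we have $\underline\rho'=-\underline\rho/\e$, and the right-hand side is at least $-C\rho_0\underline\rho/\e-C\e^{-1}$. So (1) holds if $\rho_0$ is small.

By (1), $Z=j-\underline\rho m$ satisfies $Z'\geq(r_8-r_6\underline\rho)Z$, where $r_8-r_6\underline\rho\leq-1$. A negative value of $Z$ would make $Z$ unbounded at $-\infty$. Hence $Z\geq0$, and $j+m/\e\leq Kj$ with $K=1+e/\rho_0$. Finally,
\[
(j+m/\e)'\geq\nu j/\e-C(j+m/\e)\geq\frac{\nu}{2K\e}(j+m/\e).\qedhere
\]
\end{proof}

\subsection{Existence}\label{sec:existence}
\emph{For all large $k$, a monotone wave exists.} With Section \ref{sec:necessity}, this proves the first part of Theorem \ref{thm:main}.

We take $w$ as the independent variable and use a fixed point argument. Once their coefficients are frozen, \eqref{eq:slow} becomes a scalar bistable problem and \eqref{eq:fast} becomes a linear system.

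\begin{proof}
Until Step 6 we assume that $\Omega\leq nUV$ for some $n$. The constants $C$, $\nu$ and the threshold for $k$ will not depend on $n$.

\emph{Step 1: a convex set.} Let $\Sigma$ be the disjoint union of $(-\ell_2,0]$ and $[0,\ell_1)$. Put $\ell(w)=\ell_2+w$ on the first interval and $\ell(w)=\ell_1-w$ on the second. We give $\mathscr{C}(\Sigma)$ the topology of locally uniform convergence. Let $\overline P=1+\max\Pi(\cdot\,;c_\infty)$. Fix the constants in \eqref{eq:rb} for $|P|\leq\overline P$ and $|c-c_\infty|\leq1$, and then $K$ and $\mu$ by Lemma \ref{lem:layer}.

For $\delta>0$, let $\mathcal{K}$ be the set of $(m,j,P,c)\in\mathscr{C}(\Sigma)^3\times\R$ such that
\begin{gather*}
|c-c_\infty|\leq1,\qquad0<P\leq\overline P,\qquad0<m\leq\min(\delta P,\ell),\\
0\leq j\leq KP,\qquad j\leq\delta P\ \text{ where }|w|\geq\delta.
\end{gather*}
It is nonempty and convex. We shall fix $\delta$ small, independently of $k$; the constants below do not depend on $\delta$.

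Take an element of $\mathcal{K}$. Since $m\leq\min(\eta_0,\ell)$, we may evaluate $r_i$, $\Omega/m$ and the expressions \eqref{eq:r} on it. This gives continuous functions of $w\in\Sigma$. By \eqref{eq:rb}, $|R_1|\leq C\delta P$. Hence $\theta=P/(P-R_1)$ and $\beta_0=R_2/(P-R_1)$ satisfy
\begin{equation}\label{eq:small}
\|\theta-1\|_{L^\infty}\leq C\delta,\qquad\|\beta_0\|_{L^\infty}\leq C,\qquad\|\beta_0\|_{L^1}\leq C\delta.
\end{equation}

\emph{Step 2: the scalar problem.} For $|\hat c-c_\infty|\leq1$, use Lemma \ref{lem:scalar} to solve, on each half of $\Sigma$,
\begin{equation}\label{eq:hatP}
\partial_w\hat P=\hat c\tau+b-\beta_0-\theta f/\hat P,\qquad\hat P(\ell_1)=\hat P(-\ell_2)=0.
\end{equation}
By that lemma and \eqref{eq:small}, $|\hat P-\Pi(\cdot\,;\hat c)|\leq C\delta$. The jump $\hat P(0^-)-\hat P(0^+)$ is thus within $C\delta$ of $G(\hat c)$. It is continuous and nondecreasing in $\hat c$, and increasing where $\hat P(0^\pm)>0$. By \eqref{eq:G}, for small $\delta$ it vanishes for exactly one $\hat c$, and $|\hat c-c_\infty|\leq C\delta$. We select this $\hat c$.

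We now fix $\delta$ so small that $\frac12\leq\theta\leq2$, $\hat P\leq\overline P$ and $\hat P(0)\geq3p/4$. By Lemma \ref{lem:scalar}, $|\partial_w\hat P|\leq C$ and $\hat P\geq\nu|f|$. Hence
\begin{equation}\label{eq:Pbounds}
\underline P\leq\hat P\leq C\ell
\end{equation}
for a fixed positive continuous function $\underline P$ on $(-\ell_2,\ell_1)$, with $\underline P\geq p/2$ near $0$.

Define $w(\xi)$ by $w'=-\hat P(w)/\theta(w)$ and $w(0)=0$. By \eqref{eq:Pbounds} this is a decreasing bijection from $\R$ onto $(-\ell_2,\ell_1)$, through which we identify functions of $w$ with functions of $\xi$. We have
\begin{equation}\label{eq:time}
|w|\leq C|\xi|,\qquad|w|\geq p\e/4\ \text{ for }|\xi|\geq\e,\qquad\hat P\geq\hat P(0)e^{-C|\xi|}.
\end{equation}

\emph{Step 3: the linear problem.} On $\xi\leq0$, consider
\[
\hat m'=r_5\hat m+r_6\hat\jmath,\qquad\hat\jmath\,'=(k\Omega/m+r_7)\hat m+r_8\hat\jmath.
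\]
The associated Riccati equation for $\rho=\hat\jmath/\hat m$ is
\[
\rho'=k\Omega/m+r_7+(r_8-r_5)\rho-r_6\rho^2.
\]
Since $\kappa w\leq\Omega/m\leq Cn$, the function $\underline\rho$ is a subsolution and a large constant $C_{k,n}$ is a supersolution. Solving from an initial point that tends to $-\infty$, we obtain a solution $\rho$ between them. It is unique, because the difference of two such solutions would grow exponentially at $-\infty$. Proceed symmetrically on $\xi\geq0$, and choose on both sides
\[
\hat m(0)=\frac{\hat P(0)}{\rho(0^-)+\rho(0^+)}.
\]
This defines positive bounded functions $\hat m$ and $\hat\jmath=\rho\hat m$, with
\begin{equation}\label{eq:match}
\hat m(0^-)=\hat m(0^+),\qquad\hat\jmath(0^-)+\hat\jmath(0^+)=\hat P(0).
\end{equation}
Lemma \ref{lem:layer} and \eqref{eq:time} give
\begin{equation}\label{eq:out}
\hat\jmath+\hat m/\e\leq K\hat Pe^{-\mu|\xi|/(2\e)}\leq K\hat Pe^{-\nu|w|/\e}.
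\end{equation}
In view of \eqref{eq:Pbounds}, for large $k$ the map $\mathcal{T}:(m,j,P,c)\mapsto(\hat m,\hat\jmath,\hat P,\hat c)$ sends $\mathcal{K}$ into itself.

\emph{Step 4: a fixed point.} Fix $k$ and $n$. As functions of $w$, the elements of $\mathcal{T}(\mathcal{K})$ are uniformly bounded and locally uniformly Lipschitz-continuous. Moreover $\hat P\geq\underline P$, and $\hat m$ is bounded below by a fixed positive continuous function because $\rho\leq C_{k,n}$. The closed convex hull of $\mathcal{T}(\mathcal{K})$ is therefore a compact subset of $\mathcal{K}$.

The map $\mathcal{T}$ is continuous. Indeed, along a convergent sequence in $\mathcal{K}$ the frozen coefficients converge locally uniformly and boundedly. Then $(\hat P,\hat c)$ converges by Lemma \ref{lem:scalar} and the uniqueness of $\hat c$, and $\rho$ converges by compactness and uniqueness. The Schauder--Tychonoff theorem provides a fixed point.

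At a fixed point, $w'=-P/\theta=-P+R_1$, and \eqref{eq:hatP} becomes the second equation of \eqref{eq:slow}. So \eqref{eq:slow}, \eqref{eq:r} and \eqref{eq:fast} hold on both half-lines. The flux $(J_1,J_2)$ equals $(P-j,j)$ for $\xi<0$ and $(j,P-j)$ for $\xi>0$. By \eqref{eq:match}, $W$, $J_1$ and $J_2$ are continuous at $0$. Thus $W$ is a classical solution on $\R$, with $|W'|\leq C$. Its limits at $-\infty$ and $+\infty$ are $(\ell_1,0)$ and $(0,\ell_2)$.

\emph{Step 5: monotonicity.} Since $\rho\geq\nu/\e$, we have $V'>0$ on $(-\infty,0]$ and $U'<0$ on $[0,+\infty)$. By reflection, it remains to show that $U'<0$ on $(-\infty,0)$. There, \eqref{eq:out} gives
\[
U'=w'+m'\leq-P\left(\tfrac12-Ce^{-\mu|\xi|/(2\e)}\right).
\]
If $U'$ vanishes, its largest zero $\xi_0$ therefore lies in $[-C\e,0)$. At this point, $J_1=-A_{1,2}V'\leq CU(\xi_0)$. On $[\xi_0,0]$, $U$ decreases and $J_1'\leq C(|U'|+U)$. Hence $J_1\leq CU(\xi_0)$, and then $|U'|\leq CU(\xi_0)$, on this interval. It follows that $U(0)\geq U(\xi_0)/2$ and $J_1(0)\leq CU(0)$. But the Riccati bound on $\xi\geq0$ gives $J_1(0)\geq\nu U(0)/\e$, a contradiction.

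\emph{Step 6: general $\Omega$.} Apply the above to $\Omega_n=\min(\Omega,nUV)$ with $n\geq\kappa$. For fixed $k$, the speeds are bounded, and the profiles and fluxes are bounded in $W^{1,\infty}(\R)$. A subsequence converges locally in $\mathscr{C}^1$ to a monotone solution of \eqref{eq:J1}--\eqref{eq:J2}. The properties $m\leq\eta_0$, $w(0)=0$ and $w'\leq-\underline P(w)/2$ pass to the limit. Hence $w(-\infty)=\ell_1$ and $w(+\infty)=-\ell_2$, and the limit is a monotone wave.
\end{proof}

\subsection{Rate of convergence of the speeds}\label{sec:rate}
\emph{Every monotone wave satisfies $|c-c_\infty|\leq C\e^2$.} This completes the second part of Theorem \ref{thm:main}. From now on, waves are normalized by $w(0)=0$.
\begin{proof}
Section \ref{sec:conv} applies to any sequence of waves, so $c\to c_\infty$ and $P(0)\to p$ uniformly over all monotone waves. By \eqref{eq:R} and \eqref{eq:lip}, $w'\leq-p/2$ on a fixed neighborhood of $0$. Lemma \ref{lem:layer} thus applies on both sides. Using \eqref{eq:R} again and decreasing $\mu$, we obtain
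\begin{equation}\label{eq:decay}
m/\e+j+|m'|\leq Ce^{-\mu|\xi|/\e},\qquad|R_1|+|R_2-s(0)m'|\leq C\e\,e^{-\mu|\xi|/\e}.
\end{equation}

We now set
\[
\Theta=P-\Pi(w;c),\qquad\lambda=\frac{f(w)}{\Pi(w;c)},\qquad E=\exp\int_0^\xi\lambda,
\]
with $\lambda=0$ where $f(w)=0$. By Lemma \ref{lem:scalar}, $|\lambda|\leq C\min(1,|\xi|)$. Also $\xi\lambda\leq0$, so $0\leq1-E\leq C\xi^2$. Equations \eqref{eq:slow} and \eqref{eq:Pi} give $\Theta'+\lambda\Theta=R_2+\lambda R_1$ on each half-line. Since $\Theta(\pm\infty)=0$,
\begin{equation}\label{eq:Theta}
(E\Theta)(\xi)=\int_{-\infty}^\xi E(R_2+\lambda R_1)\quad(\xi<0),\qquad
(E\Theta)(\xi)=-\int_\xi^{+\infty}E(R_2+\lambda R_1)\quad(\xi>0).
\end{equation}
As $P$ is continuous, $\Theta(0^-)-\Theta(0^+)=G(c)$. Therefore
\begin{equation}\label{eq:melnikov}
G(c)=\int_\R E(R_2+\lambda R_1)=\int_\R R_2+O(\e^3).
\end{equation}
Because $\int_\R m'=0$, \eqref{eq:decay} gives $G(c)=O(\e^2)$. We conclude by \eqref{eq:G}.
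\end{proof}

We record two further estimates. By \eqref{eq:decay} and \eqref{eq:Theta}, $|\Theta|\leq C\e e^{-\mu|\xi|/\e}$. Since $w'=-\Pi(w;c)-\Theta+R_1$ and $\Pi$ is Lipschitz-continuous, Gronwall's lemma yields
\begin{equation}\label{eq:lower}
\Pi(w(\xi);c)\geq\frac p2e^{-C|\xi|},\qquad w'=-\Pi(w;c)\,(1+O(\e)).
\end{equation}

\subsection{Uniqueness}
\emph{Under \hB2, two normalized monotone waves with the same $k$ coincide.}
\begin{proof}
Mark the second wave with a tilde and write $[X]=X-\tilde X$. In the variable $y=\xi/\e$, put $\mathsf{m}=[m]/\e$ and $\mathsf{j}=[j]$. For some $\mu'\in(0,\mu/4]$, to be fixed independently of $k$, let
\[
N=|[c]|+|[P](0)|,\qquad F^2=\int_\R e^{2\mu'|y|}(\mathsf{m}^2+\mathsf{j}^2)\dd y,\qquad S=N+\e F.
\]
By \eqref{eq:decay}, $F$ is finite. We show that $F\leq CN$ and then that $N\leq C\e N$.

\emph{Step 1: the variables $w$ and $P$.} The Cauchy--Schwarz inequality gives
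\[
\int_\R|[j]|\dd\xi\leq C\e F,\qquad\int_\R\bigl(|[m]|+(|\xi|+\e)|[j]|\bigr)\dd\xi\leq C\e^2F.
\]
On each half-line, the right-hand sides of \eqref{eq:slow} are Lipschitz-continuous functions of $(w,P,m,j,c)$. Gronwall's lemma gives the first of the estimates
\begin{equation}\label{eq:diff}
|[w]|+|[P]|\leq CSe^{C|\xi|},\qquad|[w]|\leq CS(|\xi|+\e)e^{C|\xi|}.
\end{equation}
The second follows by integrating the equation for $[w]$ from $[w](0)=0$, since $|r_2|\leq C(|\xi|+\e)$.

\emph{Step 2: the layer.} Write $\Omega=\Omega_1UV$, with $\Omega_1$ positive and Lipschitz-continuous. For $\xi<0$,
\[
[\Omega]=\Omega_1(w+m+\tilde m)[m]+\Omega_1\tilde m[w]+[\Omega_1](\tilde w+\tilde m)\tilde m.
\]
Hence \eqref{eq:fast}, \eqref{eq:decay} and \eqref{eq:diff} give, for $y<0$,
\[
\partial_y\mathsf{m}=r_6\mathsf{j}+e_1,\qquad\partial_y\mathsf{j}=Q\mathsf{m}+e_2,\qquad|e_i|\leq CSe^{-\mu|y|/2}+C\e(|\mathsf{m}|+|\mathsf{j}|).
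\]
Here $Q=\Omega_1(|w|+m+\tilde m)/\e$ is nonnegative, and $Q\geq\nu$ for $|y|\geq1$. The reflected equations hold for $y>0$. In the weighted space that defines $F$, the norms of $e_1$ and $e_2$ are at most $CS$.

Let $\mathcal{E}=\int_\R e^{2\mu'|y|}(r_6\mathsf{j}^2+Q\mathsf{m}^2)\dd y$. On $[-1,1]$, the function $\mathsf{m}$ is controlled by its derivative and its values on $1\leq|y|\leq2$. Thus
\[
F^2+\mathsf{m}(0)^2\leq C_1\mathcal{E}+CS^2,
\]
with $C_1$ independent of $\mu'$. Now integrate $\partial_y(e^{2\mu'|y|}\mathsf{m}\mathsf{j})$ over $y<0$ and add the reflected identity. The boundary terms sum to $\mathsf{m}(0)[P](0)$, because $j(0^-)+j(0^+)=P(0)$. We obtain
\[
\mathcal{E}\leq\mu'F^2+CSF+|\mathsf{m}(0)|N.
\]
Fix $\mu'\leq1/(2C_1)$. The last two inequalities give $F\leq CS=C(N+\e F)$. Hence $F\leq CN$ and $S\leq CN$.

\emph{Step 3: the conditions at infinity.} By Lemma \ref{lem:scalar}, $\Pi_\pm$ is Lipschitz-continuous in $(w,c)$. Since $[\lambda]=([f]-\tilde\lambda[\Pi])/\Pi$, \eqref{eq:lower} and \eqref{eq:diff} give $|[\lambda]|+|[E]|\leq CNe^{C|\xi|}$. By \eqref{eq:r} and \eqref{eq:decay},
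\[
|R_i|+|\tilde R_i|\leq Ce^{-\mu|\xi|/\e},\qquad|[R_i]|\leq C(|[m]|+|[j]|)+CNe^{-\mu|\xi|/(2\e)}.
\]
Taking differences in \eqref{eq:Theta} at $\xi=0^\pm$, we find
\[
\bigl|[P](0)-\Pi_\pm(0;c)+\Pi_\pm(0;\tilde c)\bigr|\leq C\e N.
\]
Subtracting these two relations gives $|G(c)-G(\tilde c)|\leq C\e N$, so $|[c]|\leq C\e N$ by \eqref{eq:G}. Either relation then gives $|[P](0)|\leq C\e N$. Thus $N=0$ for large $k$. It follows that $F=0$, and $[w]=0$ by \eqref{eq:diff}.
\end{proof}

\subsection{The first correction}\label{sec:expansion}
We complete the proof of Theorem \ref{thm:main}, assuming \hB2.
\begin{proof}
\emph{Step 1: the inner profile.} By \eqref{eq:lip} and \eqref{eq:decay}, the functions $y\mapsto W(\e y)/\e$ are bounded at $0$ and uniformly Lipschitz-continuous. By \eqref{eq:J1}--\eqref{eq:J2}, the functions $y\mapsto J_i(\e y)$ are locally bounded in $\mathscr{C}^1$. Along a subsequence, $W(\e y)/\e$ therefore converges locally in $\mathscr{C}^1$ to a nonnegative pair $(\mathcal{U},\mathcal{V})$ with
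\[
\mathcal{U}-\mathcal{V}=-py,\qquad\mathcal{V}''=\Omega_0\,\mathcal{U}\mathcal{V},\qquad\min(\mathcal{U},\mathcal{V})\leq Ce^{-\mu|y|},
\]
where $\Omega_0=\Omega_1(0)=\varpi(0,0)/(d_1d_2)$. In other words,
\[
\mathcal{V}(y)=\frac pqY(qy),\qquad q=(\Omega_0p)^{1/3},
\]
where $Y$ solves \eqref{eq:Y}.

The difference $X$ of two solutions of \eqref{eq:Y} satisfies $X''=(Y+\tilde Y-y)X$, with a nonnegative coefficient, so it vanishes by the maximum principle. Hence $Y$ is unique and the whole family converges. Uniqueness also gives $Y(-y)=Y(y)-y$, that is, $\mathcal{U}(y)=\mathcal{V}(-y)$. Finally $Y>y^+$, since $Y$ cannot be tangent to the solutions $0$ and $y$ of the differential equation. By dominated convergence,
\begin{equation}\label{eq:mass}
m(0)\sim\frac pqY(0)\,\e,\qquad\int_\R m\sim\mathcal{I}p^{1/3}\Omega_0^{-2/3}\e^2,\qquad\int_\R m|w'|\sim p\int_\R m.
\end{equation}

\emph{Step 2: the speed.} Consider the differential form
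\[
\vartheta=(c\tau_1+B_{1,1}-B_{2,1})\dd U+(B_{1,2}-B_{2,2}-c\tau_2)\dd V.
\]
Let $\Gamma$ be the curve traced by the wave. Let $\Gamma_0$ be the path from $(\ell_1,0)$ to $(0,\ell_2)$ along the axes. By the definition of $R_2$,
\[
\int_\R R_2=\int_\Gamma\vartheta-\int_{\Gamma_0}\vartheta+\int_\R\bigl(f_1-f_2-f(w)\bigr).
\]
The closed curve $\Gamma-\Gamma_0$ is positively oriented and encloses the area $\int m|w'|$. Since $\tau_1$ depends only on $U$ and $\tau_2$ only on $V$, we have $\mathrm{d}\vartheta=(\chi+O(|W|))\dd U\wedge\mathrm{d}V$. Moreover $f_1-f_2-f(w)=\sigma m+O(m|W|)$, and $\int m|W|=O(\e^3)$. Green's formula and \eqref{eq:melnikov} give
\[
G(c_k)=\sigma\int_\R m+\chi\int_\R m|w'|+O(\e^3).
\]
Now \eqref{eq:expansion} follows from \eqref{eq:mass} and \eqref{eq:G}.

\emph{Step 3: the profile.} The limiting profile takes its values on the axes. By \eqref{eq:mass}, the $L^\infty$ distance from $\bP_k$ to any shift of $\bP_\infty$ is thus at least $\nu\e$. The same lower bound follows for the $L^1$ distance between the derivatives.

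Assume now that $\partial_ug_1(1,0)$ and $\partial_vg_2(0,1)$ are negative. Lemma \ref{lem:scalar} gives
\[
\nu\ell\leq\Pi(\cdot\,;c_\infty)\leq C\ell,\qquad|\Pi(\cdot\,;c_k)-\Pi(\cdot\,;c_\infty)|\leq C\e^2\ell.
\]
By \eqref{eq:lower}, $w'=-\Pi(w;c_\infty)(1+O(\e))$. Hence $w=w_\infty\circ X$ with $X(0)=0$ and $|X'-1|\leq C\e$. As $w_\infty'$ and $w_\infty''$ decay exponentially, $\|w'-w_\infty'\|_{L^1}\leq C\e$. Together with $\|m'\|_{L^1}\leq C\e$, this gives the upper bound for both norms.
\end{proof}

\subsection{Application to the model example}
\begin{proof}[Proof of Corollary \ref{cor:model}]
The system \eqref{eq:model} satisfies \hA1--\hA5 and \hB2, and $\partial_ug_1$, $\partial_vg_2$ are negative. Since $\mathbf{H}=\mathbf{0}$, integrating the monostable equations shows that $c_\star^\pm>0$, so \hA6 holds. Finally $\chi=0$ and $\sigma=(d_2-rd_1)/(d_1d_2)$, and the cross terms do not appear in \eqref{eq:limit}.
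\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:brave}]
Here $W=\bP$, $\Omega_0=1$, $c_\infty=0$ and $\Pi(w;0)^2=(1-|w|)^2(1+2|w|)/3$. Hence
\[
p^2=\frac13,\qquad\mathcal{M}=2\int_0^1\Pi(w;0)\dd w=\frac{2(3\sqrt3-2)}{5\sqrt3}.
\]
The remainders are
\[
R_1=(a_{2,1}-a_{1,2})(UV)'+\gamma_1UV'-\gamma_2VU',\qquad R_2=-2mw.
\]
Put $\xi=\e y$ in the first equality of \eqref{eq:melnikov}. We have $E\to1$ and $\lambda/\e\to-y$, while $R_2/\e^2$ tends to an odd function of $y$. By \eqref{eq:decay} and dominated convergence,
\[
kG(c_k)\to-\int_\R y\bigl((a_{2,1}-a_{1,2})(\mathcal{U}\mathcal{V})'+\gamma_1\mathcal{U}\mathcal{V}'-\gamma_2\mathcal{V}\mathcal{U}'\bigr)\dd y.
\]
Now $-\int y(\mathcal{U}\mathcal{V})'=\int\mathcal{U}\mathcal{V}=\int\mathcal{V}''=p$. By symmetry, $\int y\,\mathcal{U}\mathcal{V}'=\int y\,\mathcal{V}\mathcal{U}'$, so both equal $-p/2$. With \eqref{eq:G} we conclude that
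\[
kc_k\to\frac{p^2}{2\mathcal{M}}(\gamma_1-\gamma_2-2a_{1,2}+2a_{2,1}),\qquad\frac{p^2}{2\mathcal{M}}=\frac5{36-8\sqrt3}.\qedhere
\]
\end{proof}

\section{Discussion}

\subsection{On the literature}
\subsubsection{Traveling waves for competitive systems}
For the Lotka--Volterra system with linear diffusion, the existence and uniqueness of bistable waves go back to Gardner \cite{Gardner} and Kan-on \cite{Kanon}. Their segregation limit is due to Girardin and Nadin \cite{GN}. The sign of the speed at finite competition rates has recently been studied by Kenne \cite{Kenne}, who settles the symmetric case, and by Ma, Xiao and Zhou \cite{MXZ}. That system has a comparison principle, which \eqref{eq:RD} lacks in general.

For strongly coupled competitive systems, waves have been constructed in perturbative regimes of the diffusion coefficients, for instance by Wu and Zhao \cite{WZ}. Giletti, Izuhara and Monobe \cite{GIM} treat a prey--predator system with coupled diffusion that reduces to a scalar equation. The closest work to ours is \cite{GH}, whose Section 3.2.7 proposes to construct waves starting from $k=+\infty$. We know of no earlier result that does so for general cross terms.

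\subsubsection{Origin of the methods}
Eliminating $k$ by a linear combination is the basic device for segregation limits \cite{DHMP,GN}. In Section \ref{sec:conv}, the choice of a normalization according to the limiting speed is taken from \cite{GH}. The reduction \eqref{eq:Pi} is classical, and we use it in the manner of \cite{MM,MMM}. Corner layers of width $k^{-1/3}$ and the inner problem \eqref{eq:Y} are known for fast reactions \cite{GR} and for semilinear competition systems \cite{HLM,INY}. The identity \eqref{eq:melnikov} is a formula of Melnikov type; Risler \cite{Risler} uses a first-order computation in the same spirit for regular perturbations of a standing front.

\subsection{On the assumptions}
In \cite[Sections 3.2.6 and 3.2.8]{GH}, the authors expect that \hA6 is necessary for existence and that $-c_\star^-<c_k<c_\star^+$. Theorem \ref{thm:main} confirms both statements for large $k$ under \hB1, including in the borderline case $c_\star^+=-c_\star^-$.

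One might hope that \hA1--\hA6 alone imply existence and convergence. This is false, and neither half of \hB1 can be omitted.

\begin{prop}
Let $\mathbf{D}$ be the identity, $\mathbf{H}=\mathbf{0}$ and $g_2=1-v$. Both examples below satisfy \hA1--\hA6, with $c_\star^\pm=2$.
\begin{enumerate}
\item Let $g_1=1-u$ and $\omega=u^{p_1}v^{p_2}$, with $p_1,p_2>0$. Monotone waves satisfying \eqref{eq:conv} exist if and only if $p_1\leq1$ and $p_2\leq1$, that is, if and only if \hB1 holds. If $p_1>1$ and $p_2>1$, there is no monotone wave for any $k$.
\item Let $\omega=uv$ and $g_1=1-u+\zeta(v)$, where $\zeta(v)=1/(1-\log v)$ and $\zeta(0)=0$. Then there is no monotone wave for any $k$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $p_1,p_2\leq1$, Theorem \ref{thm:main} applies. If $p_1>1$, then $\phi''+c\phi'+Q\phi=0$, where $Q=1-\phi-k\phi^{p_1-1}\psi^{p_2}$ is continuous and tends to $1$ at $+\infty$. In particular $\phi>0$, and Sturm's comparison theorem gives $|c|\geq2$. If $c\leq-2$, then $\phi$ is concave near $+\infty$, which is impossible for a positive function tending to $0$. Hence $c\geq2>c_\infty$. Symmetrically, $p_2>1$ forces $c\leq-2<c_\infty$.

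(2) The function $\psi$ is a positive solution of a linear equation with bounded coefficients. Harnack's inequality gives $\psi\geq e^{-C(1+|\xi|)}$ for a constant $C$ depending on the wave, so $\zeta(\psi)$ is not integrable at $-\infty$. Near $-\infty$ we have $-\phi''-c\phi'\geq\zeta(\psi)/4$. Thus $\phi'+c\phi\to+\infty$ at $-\infty$, which contradicts $\phi'\leq0$.
\end{proof}

\subsection{On the results}
The cross terms influence the speed on different scales. None of them affects $c_\infty$, as observed in \cite{GH}. Cross-advection enters at order $k^{-2/3}$, through $\chi$. Cross-diffusion and cross-taxis are absent from \eqref{eq:expansion}, and Corollary \ref{cor:brave} shows that they can decide the outcome at order $k^{-1}$.

For \eqref{eq:model}, $c_\infty$ has the sign of $\alpha^2(d_1+a_{1,1})-r(d_2+a_{2,2})$ \cite{GH}. If this quantity vanishes and $d_2\neq rd_1$, then $c_k$ has the sign of $d_2-rd_1$ for large $k$. If the two species differ only in their response to each other, moving toward the competitor is an advantage and avoiding it is a handicap. This proves, for large $k$, a form of the effect found numerically in \cite{PP}, and explains why it disappears at $k=+\infty$.

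Our results concern monotone waves only. We do not address non-monotone waves, nor stability for the evolution problem.

\appendix
\section{The scalar equation with measurable coefficients}\label{app}
For continuous coefficients, results of the following kind can be found in \cite{MM,MMM}. We give a proof because we need stability under perturbations that are small only in $L^1$. The statement on $[-\ell_2,0]$ is obtained by reflection.

\begin{lem}\label{lem:scalar}
Let $\beta,\theta\in L^\infty(0,\ell_1)$ with $\frac12\leq\theta\leq2$. There is a unique $\Pi\in\mathscr{C}([0,\ell_1])$, positive and locally Lipschitz-continuous in $(0,\ell_1)$, such that
\[
\partial_w\Pi=\beta-\theta f/\Pi,\qquad\Pi(\ell_1)=0.
\]
It has the following properties.
\begin{enumerate}
\item If $\tilde\Pi$ corresponds to $(\tilde\beta,\tilde\theta)$, then
\[
|\Pi-\tilde\Pi|(w)\leq\int_w^{\ell_1}\bigl(|\beta-\tilde\beta|+|\theta-\tilde\theta|f/\Pi\bigr).
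\]
\item If $f$ is Lipschitz-continuous, then $\Pi\geq\nu f$ and $|\partial_w\Pi|\leq C$, with constants depending only on $\|\beta\|_{L^\infty}$ and $\|f'\|_{L^\infty}$.
\item If $\beta$ is replaced by $\beta+c\tau$, then $\Pi(0)$ is a continuous nonincreasing function of $c$. Where it is positive, it is $\mathscr{C}^1$, with derivative
\[
-\int_0^{\ell_1}\tau(w)\exp\Bigl(-\int_0^w\theta f/\Pi^2\Bigr)\dd w.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Solve backward from $\Pi(\ell_1)=\eta>0$. On $[w_1,w_2]\subset(0,\ell_1)$, we have $\partial_w\Pi\leq-1$ wherever $\Pi\leq\pi_0:=\min_{[w_1,w_2]}f/(2\|\beta\|_{L^\infty}+2)$. Hence the solution stays positive, and $\Pi(w_1)\geq\min(\pi_0,w_2-w_1)$. Since also $|\partial_w(\Pi^2)|\leq C(1+\Pi^2)$, Ascoli's theorem gives a solution as $\eta\to0$.

The difference $X=\Pi-\tilde\Pi$ vanishes at $\ell_1$ and satisfies
\[
\partial_wX=\beta-\tilde\beta-(\theta-\tilde\theta)\frac f\Pi+\frac{\tilde\theta f}{\Pi\tilde\Pi}X.
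\]
The coefficient of $X$ is nonnegative, which gives (1) and uniqueness. For $\tilde\theta=\theta$ and $\beta-\tilde\beta=(c-\tilde c)\tau$, the same equation gives, for $w_0>0$,
\[
X(w_0)=-(c-\tilde c)\int_{w_0}^{\ell_1}\tau(w)\exp\Bigl(-\int_{w_0}^w\frac{\theta f}{\Pi\tilde\Pi}\Bigr)\dd w.
\]
Then (3) follows by dominated convergence.

Finally, wherever $\Pi<\nu f$ we have
\[
\partial_w(\Pi-\nu f)\leq\|\beta\|_{L^\infty}-\frac1{2\nu}+\nu\|f'\|_{L^\infty},
\]
which is negative for small $\nu$. Since $\Pi-\nu f$ vanishes at $\ell_1$, it is nowhere negative. This proves (2).
\end{proof}

It remains to justify \eqref{eq:threshold} and \eqref{eq:G}. Along a monostable front of speed $c$ connecting $\ell_1$ to $0$, the function $-w'$ is positive where $0<w<\ell_1$. As a function of $w$, it solves \eqref{eq:Pi} and vanishes at both ends, so $\Pi_+(0;c)=0$. Conversely, if $\Pi_+(0;c)=0$, then solving $w'=-\Pi_+(w;c)$, and extending by constants if necessary, produces such a front. With Lemma \ref{lem:scalar}(3) and reflection, this proves \eqref{eq:threshold}.

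The function $G$ is continuous and nondecreasing. Under \hA6, $G(-c_\star^-)<0<G(c_\star^+)$, and between these two speeds
\[
G'(c)=\int_{-\ell_2}^{\ell_1}\tau(w)\exp\Bigl(-\int_0^wf/\Pi^2\Bigr)\dd w>0.
\]
So $G$ has exactly one zero. At this zero the two graphs join into a solution of \eqref{eq:limit}. The zero is therefore $c_\infty$, and $\Pi_\pm(0;c_\infty)=p$. By \eqref{eq:Pi}, at $w=w_\infty(\xi)$,
\[
\exp\Bigl(-\int_0^wf/\Pi^2\Bigr)=\frac{\Pi(w;c_\infty)}p\exp\Bigl(\int_0^\xi(c_\infty\tau+b)(w_\infty)\Bigr).
\]
Since $\tau=1/d$, $b=h/d$ and $\Pi=-d(z_\infty)z_\infty'$, this gives $G'(c_\infty)=\mathcal{M}/p$.

\end{document}
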